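\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pos}{[z^{\ge 0}]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cat}{Cat}

\title{A short proof for tree-indexed sums of Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bostan, F\'eray and Th\'evenin proved that certain sums of products of Catalan numbers, indexed by trees, are polynomials in two hypergeometric series, and hence specialize to polynomials in $1/\pi$. We give a short proof of their theorem, with its degree bound. After adding one variable, each sum is obtained by repeatedly taking products and nonnegative parts of series, and two binomial expansions show that these operations preserve an explicit filtered algebra. The same argument covers decorated trees. It also shows that paths and long forks attain the degree bound, as these authors conjectured.
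\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $T$ be a finite tree carrying at most one half-edge, that is, an edge with a single endpoint. Give each edge $e$, the half-edge included, a weight $x_e\in\Z_+=\{0,1,\dots\}$, and let $X_v$ be the total weight of the edges at the vertex $v$. This note concerns the power series
\begin{equation}\label{eq:def}
S(T)=\sum_{(x_e)}\ \prod_{v\in V(T)}\Cat_{X_v}t^{X_v},
\qquad\text{where }\Cat_n=\frac1{n+1}\binom{2n}{n}.
\end{equation}
For a single vertex with a half-edge, it is the Catalan series $C(t)=(1-\sqrt{1-4t})/(2t)$. For larger trees, two more series are needed. With $(a)_n=a(a+1)\cdots(a+n-1)$ and ${}_2F_1(a,b;c;x)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}x^n$, they are
\[
H_1={}_2F_1\big(-\tfrac12,-\tfrac12;1;16t^2\big),\qquad
H_2={}_2F_1\big(-\tfrac12,\tfrac12;2;16t^2\big).
\]
Put $\cA=\Q[t^{\pm1},H_1,H_2]$ and $\cB=\cA[\sqrt{1-4t}]$. Give degree $2$ to $H_1$ and $H_2$, and degree $1$ to $\sqrt{1-4t}$. We write $\cA_d$ for the $\Q[t^{\pm1}]$-span of the monomials of degree at most $d$ in $H_1,H_2$, and $\cB_d$ for the span of those in $H_1,H_2,\sqrt{1-4t}$. The following is the main theorem of \cite{BFT}.

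\begin{theorem}[Bostan, F\'eray and Th\'evenin]\label{thm:main}
Let $T$ be a tree with $n$ vertices. Then $S(T)\in\cA_n$ if $T$ has no half-edge, and $S(T)\in\cB_n$ if $T$ has one half-edge. In both cases, $S(T)(\frac14)$ is a polynomial in $1/\pi$ of degree at most $\lfloor n/2\rfloor$, with rational coefficients.
\end{theorem}

Our purpose is to give a short proof of this statement. The only result we quote is Gauss's evaluation of ${}_2F_1(a,b;c;1)$, which serves for the last sentence. We also recover the extension to decorated trees given in \cite{BFT} (Theorem~\ref{thm:decorated}). Finally, we prove that the bound $\lfloor n/2\rfloor$ is attained by an ordinary tree for every $n$ (Proposition~\ref{prop:sharp}), which was left open in \cite[Section~1.1]{BFT}.

\subsection{Motivation and earlier work}
The numbers $S(T)(\frac14)$ come from the infinite noodle of Curien, Kozma, Sidoravicius and Tournier \cite{CKST}. By a formula of F\'eray and Th\'evenin \cite{FT}, the probability that the loop through the origin has a prescribed shape is a rational multiple of a product of such numbers; see \cite[Section~2]{BFT}. These probabilities therefore lie in $\Q[1/\pi]$.

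The only earlier proof of Theorem~\ref{thm:main} that we know is the original one \cite[Sections~4--9]{BFT}. It enlarges the class of trees by decorations, and establishes eight reduction lemmas for decorated trees. Three families of ``long stars'' resist these reductions and are treated separately, with the help of a tridiagonal linear system. A case analysis then completes an induction on the total path length, and the degree bound is checked in a second pass.

Here the tree is never modified. We mark the weight of the half-edge by a variable $z$, so that the sum attached to a tree is obtained from those of its subtrees by a product and the extraction of nonnegative powers of $z$. The new point is that only one new series is ever created by this extraction: the nonnegative part of $\sqrt{1-4tz}\,\sqrt{1-4t/z}$.

Several ingredients have antecedents. Lemma~\ref{lem:base} is a form of the two-vertex computation in \cite[Section~5]{BFT}. The relation \eqref{eq:key} is the counterpart of the reversal of inequalities used throughout \cite{BFT}, and its square is what underlies their tridiagonal system. Extracting nonnegative parts is a classical device in fluctuation theory \cite{Baxter} and in lattice path enumeration \cite{BM}. Lemma~\ref{lem:split} is reminiscent of the decoupling of \cite{BBR}, and its proof recalls M.~Riesz's use of binomial expansions for conjugate functions \cite{Riesz}. No result from these papers is used in our proofs.

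\subsection{Notation and terminology}
We work in the ring $\Q[z^{\pm1}]((t))$ of formal Laurent series in $t$ whose coefficients are Laurent polynomials in $z$. For $f$ in this ring, $[z^k]f\in\Q((t))$ is the coefficient of $z^k$, and $\pos f=\sum_{k\ge0}z^k\,[z^k]f$ is the \emph{nonnegative part} of $f$. We write $\bar f$ and $f|_{z=1}$ for the results of substituting $1/z$ and $1$ for $z$. These four operations are $\Q((t))$-linear, and the last two are ring homomorphisms.

\subsection{Outline of the paper}
Section~\ref{sec:rec} gives the recursion on trees, Section~\ref{sec:base} introduces the new series, and Section~\ref{sec:split} contains the key lemma. Theorem~\ref{thm:main} and its decorated version follow in Section~\ref{sec:proof}. Section~\ref{sec:sharp}, on paths and long forks, is not needed for these proofs.

\section{Adding a variable}\label{sec:rec}

Let $T$ be a tree with a half-edge, and call its endpoint $\rho$ the root. Let $F_T\in\Q[z][[t]]$ be the sum \eqref{eq:def} with an extra factor $z^{x_0}$, where $x_0$ is the weight of the half-edge. If $T^\circ$ denotes $T$ with its half-edge erased, then
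\begin{equation}\label{eq:special}
S(T)=F_T|_{z=1},\qquad S(T^\circ)=[z^0]F_T .
\end{equation}
Every tree without half-edge is of the form $T^\circ$. Deleting $\rho$ and its half-edge from $T$ leaves trees $T_1,\dots,T_s$, with $s\ge0$. We regard the edge that joined $T_i$ to $\rho$ as the half-edge of $T_i$.

\begin{lemma}\label{lem:rec}
We have $F_T=\pos\big(C(tz)\,\overline{F_{T_1}}\cdots\overline{F_{T_s}}\big)$.
\end{lemma}

\begin{proof}
Let $x_i$ be the weight of the half-edge of $T_i$, and sum over $X_\rho$ instead of $x_0$. Since $x_0=X_\rho-x_1-\dots-x_s$, the summand of $F_T$ is $\Cat_{X_\rho}(tz)^{X_\rho}$ times the product of the summands of the $\overline{F_{T_i}}$. The only constraint is that the exponent $x_0$ of $z$ be nonnegative.
\end{proof}

\section{The base case: a product of two square roots}\label{sec:base}

Set
\[
u=\sqrt{1-4tz}=\sum_{n\ge0}\frac{(-\frac12)_n}{n!}(4tz)^n,
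\qquad\text{so that}\qquad C(tz)=\frac{1-u}{2tz}.
\]
Write $u\bar u=\sum_{k\in\Z}w_kz^k$. By symmetry, $w_{-k}=w_k$.

\begin{lemma}\label{lem:base}
We have $w_0=H_1$ and $w_1=-2tH_2$. Moreover, $w_k\in\cA_2$ for all $k$.
\end{lemma}

\begin{proof}
Multiplying out gives
\[
w_0=\sum_{n\ge0}\frac{(-\frac12)_n^2}{n!^2}(4t)^{2n}=H_1,\qquad
w_1=\sum_{n\ge0}\frac{(-\frac12)_n(-\frac12)_{n+1}}{n!\,(n+1)!}(4t)^{2n+1}=-2tH_2,
\]
since $(-\frac12)_{n+1}=-\frac12(\frac12)_n$ and $(n+1)!=(2)_n$. The square of $u\bar u$ is $D=1+16t^2-4t(z+z^{-1})$, so $2D\,\partial_z(u\bar u)=u\bar u\,\partial_zD$. Comparing coefficients of $z^{k-1}$, we get
\[
2t(2k+3)\,w_{k+1}=k(1+16t^2)\,w_k-2t(2k-3)\,w_{k-1}.
\]
The last claim follows by induction on $k\ge1$.
\end{proof}

We now cut $u\bar u$ into two halves. The series $p=\frac12w_0+\sum_{k\ge1}w_kz^k$ satisfies
\begin{equation}\label{eq:key}
p+\bar p=u\bar u .
\end{equation}

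\begin{example}
Let $T$ have two vertices and a half-edge. Lemma~\ref{lem:rec} gives
\[
F_T=\pos\,\frac{(1-u)(1-\bar u)}{4t^2}=\frac{p+\frac12H_1-u}{4t^2}.
\]
By \eqref{eq:key}, $p|_{z=1}=\frac12(1-4t)$. Hence \eqref{eq:special} yields
\[
S(T^\circ)=\frac{H_1-1}{4t^2},\qquad S(T)=\frac{1-4t+H_1-2\sqrt{1-4t}}{8t^2},
\]
in agreement with \cite[Section~3]{BFT}. Larger trees lead to mixed products such as $u\bar p$ or $u\bar up$. The next section shows that their nonnegative parts require no further series.
\end{example}

\section{Separating positive and negative powers}\label{sec:split}

Give degree $1$ to $u$ and $\bar u$, and degree $2$ to $p$, $H_1$ and $H_2$. Let $\cM_d$ be the $\Q[t^{\pm1},z^{\pm1}]$-span of the monomials of degree at most $d$ in these five series, so that $\cM_d=\{0\}$ for $d<0$. Clearly $\cM_d\cM_e\subseteq\cM_{d+e}$, and
\[
u^2,\ \bar u^2\in\cM_0=\Q[t^{\pm1},z^{\pm1}],\qquad C(tz)\in\cM_1,\qquad \bar p=u\bar u-p\in\cM_2 .
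\]
The last relation shows that $\cM_d$ is stable under $f\mapsto\bar f$. Let $\cM_d^+\subseteq\cM_d$ be the span of those monomials of degree at most $d$ that do not involve $\bar u$, and let $\cM_d^-=\{\bar f: f\in\cM_d^+\}$.

\begin{lemma}\label{lem:split}
For every $d$, we have $\cM_d=\cM_d^++\cM_d^-$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d<0$ being trivial. Since $u^2$ and $\bar u^2$ are scalars, $\cM_d$ is spanned by the monomials of degree at most $d$ of the forms
\[
h\,p^k,\qquad h\,u\,p^k,\qquad h\,\bar u\,p^k,\qquad h\,u\bar u\,p^k,
\]
where $h$ is a monomial in $H_1,H_2$. Those of the first two forms lie in $\cM_d^+$. For the other two, expand the powers of $-\bar p=p-u\bar u$ by the binomial theorem:
\begin{align}
\bar u\,p^k&\equiv\bar u\,(-\bar p)^k &&\pmod{\cM_{2k}},\label{eq:odd}\\
(k+1)\,u\bar u\,p^k&\equiv p^{k+1}-(-\bar p)^{k+1} &&\pmod{\cM_{2k+1}}.\label{eq:even}
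\end{align}
Indeed, each omitted term is a monomial with the same degree as the left-hand side, but it contains the scalar factor $\bar u^2$, whose removal lowers the degree. Multiplying by $h$, we see that monomials of the last two forms lie in $\cM_d^++\cM_d^-+\cM_{d-1}$. The induction hypothesis finishes the proof.
\end{proof}

\begin{proposition}\label{prop:stable}
If $f\in\cM_d$, then:
\begin{itemize}
\item[(i)] $[z^k]f\in\cA_d$ for all $k\in\Z$;
\item[(ii)] $\pos f\in\cM_d$;
\item[(iii)] $f|_{z=1}\in\cB_d$.
\end{itemize}
\end{proposition}

\begin{proof}
The series $u$ and $p$ contain no negative power of $z$, and their coefficients lie in $\cA_0$ and $\cA_2$ respectively, by Lemma~\ref{lem:base}. Thus an element of $\cM_d^+$ contains finitely many negative powers of $z$, and each of its coefficients, being a finite sum of products, lies in $\cA_d$. Symmetrically, an element of $\cM_d^-$ contains finitely many positive powers of $z$ and has coefficients in $\cA_d$.

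Now write $f=f^++f^-$ as in Lemma~\ref{lem:split}. Item (i) is immediate. Also, $\pos f$ differs from $f^+$ by a Laurent polynomial in $z$ with coefficients in $\cA_d$, which gives (ii). Finally, at $z=1$ both $u$ and $\bar u$ become $\sqrt{1-4t}$, while $p$ becomes $\frac12(1-4t)$ by \eqref{eq:key}. This gives (iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Ordinary trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $F_T\in\cM_n$ whenever $T$ has a half-edge and $n$ vertices. The trees $T_1,\dots,T_s$ of Lemma~\ref{lem:rec} have $n-1$ vertices in total, and $C(tz)\in\cM_1$. By induction on $n$, the product $C(tz)\,\overline{F_{T_1}}\cdots\overline{F_{T_s}}$ therefore lies in $\cM_n$. So does its nonnegative part $F_T$, by Proposition~\ref{prop:stable}(ii). Items (i) and (iii) of that proposition, together with \eqref{eq:special}, now give $S(T^\circ)\in\cA_n$ and $S(T)\in\cB_n$.

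It remains to set $t=\frac14$. Gauss's theorem \cite[Theorems~2.1.2 and~2.2.2]{AAR} states that, for real parameters with $c>0$ and $c>a+b$, the series ${}_2F_1(a,b;c;1)$ converges absolutely, with sum $\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$. Hence $H_1$ and $H_2$ converge absolutely at $t=\frac14$, to $\frac4\pi$ and $\frac8{3\pi}$. The binomial series $\sqrt{1-4t}$ converges absolutely there to $0$. Every element of $\cB_n$ thus converges at $t=\frac14$ to a polynomial in $1/\pi$ with rational coefficients, of degree at most $\lfloor n/2\rfloor$.
\end{proof}

\begin{remark}
Like the proof in \cite{BFT}, this one is effective. To compute the nonnegative part in Lemma~\ref{lem:rec}, one separates the product by the expansions \eqref{eq:odd} and \eqref{eq:even}, and then computes finitely many coefficients with the recurrence of Lemma~\ref{lem:base}.
\end{remark}

\subsection{A generalization}
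In a \emph{decorated tree} \cite[Section~4.2]{BFT}, there is a root $\rho$, and each vertex $v$ carries a sign $\eps_v\in\{-1,0,1\}$, a relation ${\bowtie_v}\in\{=,\le,\ge,\varnothing\}$ and an integer $K_v$. The relation $\varnothing$ always holds. Consider families $(m_v)$ of nonnegative integers with $m_v=0$ whenever $\eps_v=0$. Let $D_v$ be the sum of $\eps_{v'}m_{v'}-K_{v'}$ over $v'=v$ and all descendants $v'$ of $v$. The series attached to the decorated tree is
\begin{equation}\label{eq:decorated}
S(T)=\sum_{(m_v)}\ \prod_{v\in V(T)}\Cat_{m_v}t^{m_v}\,\mathbf 1[D_v\bowtie_v0].
\end{equation}

\begin{theorem}[Bostan, F\'eray and Th\'evenin]\label{thm:decorated}
Let $T$ be a decorated tree in which $n$ vertices have a nonzero sign. Then $S(T)\in\cB_n$, and $S(T)\in\cA_n$ if the relation at the root is equality. In particular, $S(T)(\frac14)\in\Q[1/\pi]$ has degree at most $\lfloor n/2\rfloor$.
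\end{theorem}

\begin{proof}
Let $G_T$ be the sum \eqref{eq:decorated} with an extra factor $z^{D_\rho}$. If $T_1,\dots,T_s$ are the subtrees rooted at the children of $\rho$, then
\[
G_T=\Pi\Big(z^{-K_\rho}\,C(tz^{\eps_\rho})^{|\eps_\rho|}\,G_{T_1}\cdots G_{T_s}\Big),
\]
where $\Pi$ keeps the powers $z^k$ with $k\bowtie_\rho0$. Thus $\Pi$ is one of $[z^0]$, $\mathrm{id}+[z^0]-\pos$, $\pos$ and $\mathrm{id}$. Each of them preserves $\cM_n$, by Proposition~\ref{prop:stable}. By induction on the number of vertices, $G_T\in\cM_n$, and so $S(T)=G_T|_{z=1}\in\cB_n$. If the relation at the root is equality, then $S(T)=[z^0]G_T\in\cA_n$. The value at $\frac14$ is treated as above.
\end{proof}

\section{The special case of paths and long forks}\label{sec:sharp}

Let $P_n$ be the path with $n$ vertices. For $n\ge3$, the \emph{long fork} $Y_n$ is obtained by attaching two leaves to one end of $P_{n-2}$. In \cite[Section~1.1]{BFT}, these trees are proposed as candidates for attaining the degree bound, for even and odd $n$ respectively. We confirm this by following the terms of top degree through the proof above. Put $c_k=1/\big(k!\,(4t^2)^k\big)$.

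\begin{proposition}\label{prop:sharp}
For every $k\ge1$, we have, modulo $\cA_{2k-2}$,
\[
S(P_{2k})\equiv c_kH_1^k,\qquad S(Y_{2k+1})\equiv-\frac{c_{k-1}}{2t^2}\,H_1^{k-1}H_2 .
\]
Consequently $S(P_{2k})(\frac14)$ and $S(Y_{2k+1})(\frac14)$ have degree exactly $k$ in $1/\pi$, with leading coefficients $\frac{16^k}{k!}$ and $-\frac{64}{3}\cdot\frac{16^{k-1}}{(k-1)!}$.
\end{proposition}

\begin{proof}
We use repeatedly that $\cA_{2k+1}=\cA_{2k}$, and that, by Proposition~\ref{prop:stable}, one may take nonnegative parts and coefficients in a congruence modulo $\cM_d$. Let $a=\pos\,u\bar u=p+\frac12H_1$. Then $\bar a=H_1-a+u\bar u$, and $a-u\bar u$ contains only negative powers of $z$. Expanding $u\bar a^k$ and $(a-u\bar u)^{k+1}$ as in Lemma~\ref{lem:split}, we get for $k\ge0$
\begin{align}
u\,\bar a^k&\equiv u\,(H_1-a)^k&&\pmod{\cM_{2k}},\label{eq:top1}\\
\pos\,u\bar u\,a^k&\equiv a^{k+1}/(k+1)&&\pmod{\cM_{2k+1}}.\label{eq:top2}
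\end{align}

\emph{Paths.} Let $L_0=1$ and $L_{n+1}=\pos\big(C(tz)\overline{L_n}\big)$. By Lemma~\ref{lem:rec}, $L_n\in\cM_n$ is the series $F_T$ for the path $P_n$ with a half-edge at one end. We show by induction on $k$ that
\begin{equation}\label{eq:path}
L_{2k}\equiv c_k\,a^k\pmod{\cM_{2k-1}}.
\end{equation}
This is clear for $k=0$; assume it for $k$. By \eqref{eq:top1}, $C(tz)\overline{L_{2k}}$ is congruent modulo $\cM_{2k}$ to $g=-\frac{c_k}{2tz}\,u\,(H_1-a)^k$, which lies in $\cM^+_{2k+1}$. Taking the nonnegative part changes $g$ by a Laurent polynomial in $z$ with coefficients in $\cA_{2k+1}=\cA_{2k}$. Hence $L_{2k+1}\equiv C(tz)\overline{L_{2k}}$ modulo $\cM_{2k}$. By \eqref{eq:top2}, it follows that, modulo $\cM_{2k+1}$,
\[
L_{2k+2}\equiv\pos\big(C(tz)C(t/z)L_{2k}\big)\equiv\frac{c_k}{4t^2}\,\pos\,u\bar u\,a^k\equiv c_{k+1}\,a^{k+1}.
\]
This proves \eqref{eq:path}. The coefficient of $z^0$ gives the formula for $S(P_{2k})$.

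\emph{Long forks.} Root $Y_{2k+1}$ at the vertex to which the two leaves were attached. Lemma~\ref{lem:rec} and the substitution $z\mapsto1/z$ give $S(Y_{2k+1})=[z^0]\big(C(t/z)\,C(tz)^2L_{2k-2}\big)$. Since $C(tz)^2=(C(tz)-1)/(tz)$, we have $C(t/z)C(tz)^2\equiv u\bar u/(4t^3z)$ modulo $\cM_1$. Using \eqref{eq:path} and \eqref{eq:top2}, we obtain, modulo $\cA_{2k-1}=\cA_{2k-2}$,
\[
S(Y_{2k+1})\equiv\frac{c_{k-1}}{4t^3}\,[z^1]\,u\bar u\,a^{k-1}\equiv\frac{c_{k-1}}{4t^3k}\,[z^1]\,a^k=\frac{c_{k-1}}{4t^3}\,w_0^{k-1}w_1 .
\]
By Lemma~\ref{lem:base}, this is the announced formula.

The last assertion follows by setting $t=\frac14$. Degrees in $1/\pi$ are well defined because $\pi$ is transcendental.
\end{proof}

For $k=1,2,3$, the leading coefficients are $16,\ 128,\ \frac{2048}3$ for paths and $-\frac{64}3,\ -\frac{1024}3,\ -\frac{8192}3$ for long forks. They agree with the values listed in \cite[Appendix~D]{BFT}.

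\begin{thebibliography}{CKST19}

\bibitem[AAR99]{AAR}
G.~E. Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Encyclopedia of Mathematics and its Applications 71, Cambridge University Press, 1999.

\bibitem[Bax60]{Baxter}
G.~Baxter, An analytic problem whose solution follows from a simple algebraic identity, \emph{Pacific J. Math.} 10 (1960), 731--742.

\bibitem[BBR21]{BBR}
O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel, Counting quadrant walks via Tutte's invariant method, \emph{Comb. Theory} 1 (2021), Paper No.~3.

\bibitem[BFT25]{BFT}
A.~Bostan, V.~F\'eray and P.~Th\'evenin, Tree-indexed sums of Catalan numbers, arXiv:2507.23557, 2025. Section numbers refer to the revised version.

\bibitem[BM10]{BM}
M.~Bousquet-M\'elou and M.~Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem[CKST19]{CKST}
N.~Curien, G.~Kozma, V.~Sidoravicius and L.~Tournier, Uniqueness of the infinite noodle, \emph{Ann. Inst. Henri Poincar\'e D} 6 (2019), 221--238.

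\bibitem[FT23]{FT}
V.~F\'eray and P.~Th\'evenin, Components in meandric systems and the infinite noodle, \emph{Int. Math. Res. Not. IMRN} (2023), no.~14, 12538--12560.

\bibitem[Rie28]{Riesz}
M.~Riesz, Sur les fonctions conjugu\'ees, \emph{Math. Z.} 27 (1928), 218--244.

\end{thebibliography}

\end{document}
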